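# Spontaneous Diffusion and Chaos without a Threshold in Coupled Quantum Kicked Rotators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed system of $N$ quantum kicked rotators, with random momentum couplings of order $N^{-1/2}$ and broadly distributed initial momenta, is treated rigorously in the limit $N\to\infty$. Under an explicit condition that does not involve the kick strengths, every rotator loses its phase memory exponentially fast and diffuses normally with a Gaussian profile. The sensitivity to initial data also grows exponentially. If the moments of inertia are spread across a principal quantum resonance, the condition holds for every nonzero coupling, so that there is no critical parameter at all. No external noise or chaotic environment is assumed.

## 1 Introduction

Quantum interference stops the diffusion of a kicked rotator [1,2]. This localization has been proved for weak kicks [3], and recently at all couplings for a nearest-neighbour version of the associated lattice model [4]. External noise restores the diffusion [5]. There are proofs of quantum diffusion for lattice particles driven by a prescribed noise [6] or coupled to a free thermal field [7]. In all these results the source of irreversibility is supplied from outside.

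Tsuda and Yukawa [8] proposed that infinitely many rotators can supply it themselves. They derived a formal mean-field equation and argued that one rotator diffuses *if* the others do. They then simulated a quantum rotator driven by a classical one, and concluded that diffusion and chaos appear spontaneously above a critical parameter. Whether the quantum environment diffuses in the first place was left unproved.

Other work on diffusion in coupled rotators [9,10] relies on simulations and scaling arguments. For infinite-range coupling through the kicks it finds subdiffusion [10]. Diffusion at arbitrarily weak kicks has been seen numerically in classical self-consistent maps [11]. We know of no proof of normal diffusion for a closed system of interacting quantum kicked rotators.

We give such a proof for the large $N$ limit of the Hamiltonian of ref. [8], with couplings of random sign. Suppose that the increments of the mean field contain a white-noise component of variance $\delta$. We show that the torque on each rotator then contains a white component too, whatever the rest of the field may be. Under either of two explicit conditions, (A) and (B) below, these torques regenerate at least the original $\delta$. The mean-field equation is causal and has only one solution, so that solution must be the diffusive one.

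Section 2 reduces the large $N$ limit to one rotator in a self-consistent Gaussian field. Reductions of this kind are known for spins, as dynamic mean-field theory at infinite temperature [12] and as theorems on Sherrington–Kirkpatrick circuits of fixed depth [13]. We include a proof because our momenta are unbounded. Section 3 contains the new part, the control of this limit for all times, and ends with the main theorem. Section 4 compares the result with the original picture of spontaneous decoherence.

## 2 Large $N$ limit and the self-consistent mean field

The Hamiltonian is

$$
H=\sum_{i=1}^N\Big\{\tfrac12t_{ii}p_i^2+\lambda_i\cos\theta_i\sum_{l\in\mathbb Z}\delta(t-l)\Big\}+\tfrac12\sum_{i\ne j}t_{ij}p_ip_j .
$$

We put $\tau_i=\hbar t_{ii}$, $\kappa_i=\lambda_i/\hbar$, and $\hbar t_{ij}=\gamma\xi_{ij}/\sqrt N$ for $i\neq j$, with $\gamma>0$. The $\xi_{ij}=\xi_{ji}$ are independent and identically distributed, with mean zero, variance one and all moments finite. The pairs $x_i=(\tau_i,\kappa_i)$ are drawn independently from a law $\mu$ on $\mathbb R\times(0,\kappa_{\max}]$. Identical rotators correspond to a point mass.

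Let the system start in a momentum eigenstate $p=\hbar n^0$, and write $p_i=\hbar(n_i^0+n_i)$. The initial state is then $|0\rangle$, and up to a phase one period of evolution is

$$
F=e^{-i\sum_i\kappa_i\cos\theta_i}\exp\Big[-i\sum_i\big(\tfrac12\tau_in_i^2+\beta_in_i\big)-\frac{i\gamma}{\sqrt N}\sum_{i<j}\xi_{ij}n_in_j\Big],\tag{1}
$$

where $\beta_i=\hbar\sum_jt_{ij}n_j^0$ are the initial angular velocities.

We take the $\beta_i$ independent and uniform modulo $2\pi$. If $\xi_{ij}$ has a continuous law and $N\ge2$, this is exactly the result of averaging $n^0$ over a box whose size tends to infinity. Indeed, almost surely the matrix $(\hbar t_{ij})$ maps no nonzero integer vector into $2\pi\mathbb Z^N$, so Weyl's criterion applies. All this randomness is independent of time, and $\mathbb E$ denotes the average over it.

With $O(t)=F^{-t}OF^t$ and the torque $v_i=\kappa_i\sin\theta_i$, we have

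$$
n_i(t)=n_i+\sum_{r=1}^tv_i(r).\tag{2}
$$

**One rotator in a field.** Consider a single rotator with parameters $x=(\tau,\kappa)$. During period $t$, replace $\beta$ by $\beta+g_{t-1}$, where $g_0=0$ and $g_s=\eta_1+\dots+\eta_s$. Put $P=\tau n+\beta$, and for fixed real $u$ expand observables in the unitary operators

$$
W^u_{mk}=e^{i(kP+un)/2}\,e^{im\theta}\,e^{i(kP+un)/2},\qquad (m,k)\in\mathbb Z^2 .
$$

This is the Fourier representation familiar from the standard map [14,8]. Conjugation by the free rotation sends $W^u_{mk}$ to $W^u_{m,k+m}$. Since $e^{ian}$ translates $\theta$ by $a$, conjugation by the kick sends $W^u_{mk}$ to

$$
\sum_lJ_l\Big(2\kappa\sin\frac{k\tau+u}2\Big)W^u_{m+l,k}.
$$

A shift of $\beta$ by $\eta$ multiplies $W^u_{mk}$ by $e^{ik\eta}$.

We identify an observable with its coefficient sequence in $\ell^2(\mathbb Z^2)$. The free rotation and the kick then become unitary operators $\mathsf S$ and $\mathsf K_u$, and $m,k$ also denote multiplication operators. An observable with only $k=0$ components evolves into

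$$
O(t)=L_1\cdots L_tO,\qquad L_r=\mathsf S\,\mathsf K_u\,e^{ik\eta_r}.\tag{3}
$$

Each $L_r$ is also bounded on every polynomially weighted $\ell^2$ space, uniformly in $x$ and $\eta_r$. The average $\langle O\rangle_0=\int_0^{2\pi}\langle0|O|0\rangle\,d\beta/2\pi$ picks out the $(0,0)$ coefficient. We call the corresponding basis vector $e$.

Unless stated otherwise, $u=0$ and $\mathsf K=\mathsf K_0$. At fixed $k$, the operator $\mathsf K$ multiplies a Fourier series in $m$ by $e^{iz_k\sin\theta}$, where

$$
z_k=2\kappa\sin(k\tau/2).
$$

As $z_0=0$, each $L_r$ fixes $e$ and preserves $e^\perp$. The $W^0_{mk}$ are orthonormal for $\langle O^*O'\rangle_0$, and $(W^0_{mk})^*=W^0_{-m,-k}$. Hence $\langle OO'\rangle_0$ is real for any two self-adjoint combinations of them.

Now let $(\eta_r)_{r\in\mathbb Z}$ be a centred stationary Gaussian sequence with covariance $c$, and let $T$ be its unitary time shift. Then $v(t)=U^tv$, where $U=L_1T$ is unitary on the square-integrable $e^\perp$-valued functions of $\eta$. The torque correlation

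$$
\Gamma_x(t)=(v,U^tv)
$$

is real, even and positive definite. The self-consistency equation is

$$
c=\Phi(c),\qquad \Phi(c)(t)=\gamma^2\int\Gamma_x(t)\,d\mu(x).\tag{4}
$$

For every $c$ we have $\Gamma_x(0)=\kappa^2/2$ and $\Gamma_x(1)=0$. For $t\ge2$, $\Gamma_x(t)$ involves only $\eta_1,\dots,\eta_{t-1}$, hence only $c(0),\dots,c(t-2)$. Thus $\Phi^j(c)(t)$ does not depend on $c$ once $2j>|t|$. It follows that (4) has exactly one solution, namely

$$
c_*=\lim_{j\to\infty}\Phi^j(c)\quad\text{pointwise, for every starting covariance }c.\tag{5}
$$

**A perturbed copy.** To study sensitivity we need a second copy of the system with displaced initial data. Let $\zeta_j,\zeta_j'$ be independent standard Gaussian variables, and for real $\sigma$ put

$$
O^0(t)=O(t),\qquad O^1(t)=R\,O(t)\big|_{\beta\to\beta+\sigma\zeta'}\,R^*,\qquad R=e^{i\sigma\sum_j\zeta_jn_j}.
$$

For a single rotator the same operation multiplies the coefficients by $e^{i\sigma(m\zeta+k\zeta')}$. We drive its two copies by centred, jointly Gaussian fields $g^0,g^1$, independent of its own $\beta,\zeta,\zeta'$, with

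$$
\mathbb E\,g^a_sg^b_{s'}=\gamma^2\int\langle n^a(s)n^b(s')\rangle_x\,d\mu(x).\tag{6}
$$

Here $\langle\cdot\rangle_x$ is $\langle\cdot\rangle_0$ averaged over the fields and over $\zeta,\zeta'$.

Equation (6) is a recursive definition, because $n^a(s)$ involves only fields at times before $s$. Its right side is a Gram matrix. It is real because $n|0\rangle=0$ allows each $n^a(s)$ to be replaced by a sum of torques. By (2) and (4), each $g^a$ starts at zero and has stationary increments with covariance $c_*$.

**The limit.** Call $O^a(t)$ a *letter* of rotator $i$ if $O=f(n_i)e^{im\theta_i}$ with $f$ polynomially bounded. Fix $p$ and $x_1,\dots,x_p$. Let $\mathcal W$ be a finite product of letters of these rotators, and let $\mathcal W_i$ be the ordered product of those belonging to rotator $i$. We claim that

$$
\lim_{N\to\infty}\mathbb E\langle0|\mathcal W|0\rangle=\prod_{i=1}^p\langle\mathcal W_i\rangle_{x_i}.\tag{7}
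$$

We use a cavity argument, with induction on the latest time $t$ in $\mathcal W$. The induction covers all $p$ and allows $\gamma$ to be replaced by a sequence $\gamma_N\to\gamma$. For $t=0$ the factorization is exact.

For the induction step, regard the first $p$ rotators as the system and the others as the environment. Let $\tilde n^a_j(s)$, $j>p$, be the momenta evolved by the environment alone, and put

$$
\hat g^a_i(s)=\frac{\gamma_N}{\sqrt N}\sum_{j>p}\xi_{ij}\,\tilde n^a_j(s),\qquad i\le p .
$$

Pass to the interaction picture for the environment, and insert momentum eigenstates of the system between all kicks. This writes $\langle0|\mathcal W|0\rangle$ exactly as a sum over momentum paths of the system. Each term is a product of kick amplitudes, polynomially bounded factors, phases, and an environment factor

$$
\langle0|e^{i\hat h_1}\cdots e^{i\hat h_M}|0\rangle.\tag{8}
$$

Each $\hat h_l$ is an integer combination of $\hat g^a_1(s),\dots,\hat g^a_p(s)$, with one $a$ and one $s\le t-1$.

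The factor (8) has modulus at most one, and a jump of size $l$ has amplitude at most $(\kappa_{\max}/2)^{|l|}/|l|!$. The path sum therefore converges absolutely, uniformly in $N$ and all parameters. We may take limits term by term and integrate them over $\mu$. The phases due to couplings within the system tend to one.

Consider an averaged moment of order $d$ of the $\hat g$'s. The $\xi_{ij}$ with $i\le p$ are independent of the $\tilde n$'s, so a term vanishes unless each of its pairs $(i,j)$ occurs at least twice. By exchangeability, the expectation of the product of $\tilde n$'s depends only on which indices $j$ coincide. It converges by the induction hypothesis.

Patterns with fewer than $d/2$ distinct indices $j$ are removed by the prefactor $N^{-d/2}$. The remaining patterns are pairings with equal $i$ in each pair, and by (7) each pair contributes the covariance (6). This is Wick's formula. All ordered moments therefore converge to those of $p$ independent copies of the commuting Gaussian fields $(g^0,g^1)$.

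To pass from moments to (8), use

$$
\Big\|\Big(e^{i\hat h}-\sum_{l<d}\frac{(i\hat h)^l}{l!}\Big)\psi\Big\|\le\frac{\|\hat h^d\psi\|}{d!},
$$

where the squared norms include $\mathbb E$. If $\psi$ is a fixed polynomial in the $\hat g$'s applied to $|0\rangle$, the right side converges to its Gaussian value. That value tends to zero as $d\to\infty$. We can thus replace the exponentials in (8) by polynomials, one at a time from the right, with arbitrarily small error in the limit.

Hence the average of (8) converges to the corresponding Gaussian average. Summing the paths again gives (7). This completes the induction.

Two consequences will be used. First, the last step did not use the initial state of the system or the average over its $\beta$. So one tagged rotator may be given any $\beta$ and any smooth initial wave function, and it still sees the same limiting field.

Second, let $\bar O=N^{-1}\sum_if(n_i(t))$ with $f$ real and polynomially bounded, and let $\bar f=\int\langle f(n(t))\rangle_x\,d\mu$. Then (7) with $p\le2$ gives

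$$
\mathbb E\big(\langle0|\bar O|0\rangle-\bar f\big)^2\le\mathbb E\langle0|(\bar O-\bar f)^2|0\rangle\longrightarrow0.\tag{9}
$$

The limit thus describes a typical single sample evolving unitarily from a pure state.

## 3 An equivalent model and its long-time behavior

For $\delta>0$, let $\mathcal C_\delta$ be the set of covariances $c$ that remain positive semidefinite when $\delta$ is subtracted from $c(0)$. This set is closed under pointwise limits. By (5), if $\Phi$ maps $\mathcal C_\delta$ into itself, then $c_*\in\mathcal C_\delta$.

Take any $c\in\mathcal C_\delta$. The field increments can be written as

$$
\eta_r=\eta^\circ_r+\sqrt\delta\,w_r,
$$

where the $w_r$ are independent standard Gaussians and $\eta^\circ$ is an independent stationary Gaussian sequence. We assume nothing else about $\eta^\circ$.

Each $w_r$ occurs in only one factor of (3), and averaging over it inserts $G=e^{-\delta k^2/2}$. We obtain an equivalent damped model driven by $\eta^\circ$. Define

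$$
M_r=\mathsf Ke^{ik\eta_r^\circ},\qquad B=G^{1/2}\mathsf SG^{1/2},\qquad Q=\mathsf SM_1TG,\qquad\tilde Q=BM_1T,
$$

where $T$ now shifts $\eta^\circ$. The operators $G$, $\mathsf K$ and $e^{ik\eta^\circ_r}$ commute, and $Gv=v$. Therefore

$$
\Gamma_x(t)=(v,Q^tv)=(v,\tilde Q^tv),\qquad t\ge0 .
$$

The operator $B$ moves $(m,k)$ to $(m,k+m)$ with weight $e^{-\delta[k^2+(k+m)^2]/4}$. Its norm on $e^\perp$ is at most $q=e^{-\delta/4}$. Hence $\|\tilde Q\|\le q$, $\|Q^t\|\le q^{t-1}$, and

$$
|\Gamma_x(t)|\le\tfrac12\kappa^2q^{|t|}.\tag{10}
$$

We need lower bounds on the power spectrum $s_x(\omega)=\sum_t\Gamma_x(t)e^{i\omega t}$ at every frequency.

**A bound for all rotators.** The function

$$
\varphi(z)=\|v\|^{-2}\big(v,(1+z\tilde Q)(1-z\tilde Q)^{-1}v\big)
$$

is analytic with positive real part for $|z|<1/q$. It satisfies $\varphi(0)=1$, and $\varphi'(0)=0$ because $\Gamma_x(1)=0$. Schwarz's lemma gives $|(\varphi-1)/(\varphi+1)|\le q^2$ on $|z|=1$. Since $s_x(\omega)=\|v\|^2\operatorname{Re}\varphi(e^{i\omega})$,

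$$
\tfrac12\kappa^2\tanh(\delta/4)\le s_x(\omega)\le\tfrac12\kappa^2\coth(\delta/4).\tag{11}
$$

**A bound that survives weak kicks.** We compare the rotator with a resonant one by testing the resolvent equation against a suitable vector. This is in the spirit of variational bounds on diffusion constants [15].

Put $z=e^{i\omega}$, $h=(1-zQ)^{-1}v$ and $\Lambda=(1-G^2)^{1/2}$. Since $Q^*Q=G^2$,

$$
s_x(\omega)=\operatorname{Re}\big((1-zQ)h,(1+zQ)h\big)=\|h\|^2-\|Qh\|^2=\|\Lambda h\|^2.\tag{12}
$$

Let $Q_0$ be $Q$ with $\mathsf K$ replaced by the identity, so that $Q=Q_0\mathsf K$. Define

$$
h_0=(1-zQ_0)^{-1}v,\qquad f=h_0+(1-\bar zQ_0^*)^{-1}v-v .
$$

Direct multiplication gives $(1-\bar zQ_0^*)f=\Lambda^2h_0$.

The vectors $Q_0^tv$ and $Q_0^{*t}v$ are supported on $|m|=1$, $|k|=t$. Consequently $(f,v)=\|v\|^2$, and (12) applied to $Q_0$ gives $\|\Lambda h_0\|=\|v\|$. Now take the inner product of $f$ with

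$$
v=(1-zQ_0)h+zQ_0(1-\mathsf K)h .
$$

The Cauchy–Schwarz inequality yields

$$
\|v\|^2\le\sqrt{s_x(\omega)}\,\Big(\|v\|+\big\|\Lambda^{-1}(1-\mathsf K^*)Q_0^*f\big\|\Big).\tag{13}
$$

Here $\Lambda^{-1}$ is needed only for $k\ne0$, because $1-\mathsf K^*$ vanishes at $k=0$.

At fixed $k$, the vector $Q_0^*f$ is a Fourier series $y=\alpha e^{i\theta}+\alpha'e^{-i\theta}$. Each coefficient comes from a single term of the series for $f$, and it has been damped at least once at each level $1,\dots,|k|$. Thus, for every realization of $\eta^\circ$,

$$
|\alpha|,|\alpha'|\le\tfrac12\kappa\,d_{|k|},\qquad d_j=\exp\Big(-\frac\delta2\sum_{l=1}^jl^2\Big).
$$

It follows that

$$
\|(1-e^{-iz_k\sin\theta})y\|^2\le z_k^2\|y\sin\theta\|^2=\frac{z_k^2}4\big(|\alpha|^2+|\alpha'|^2+|\alpha-\alpha'|^2\big)\le\tfrac34z_k^2d_{|k|}^2\|v\|^2 .
$$

For $k\ge1$ we also have $d_k^2/(1-e^{-\delta k^2})\le d_{k-1}^2/(\delta k^2)$. Summing over $k\neq0$ and inserting the result in (13), we find

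$$
s_x(\omega)\ge\frac{\kappa^2}{2(1+\sqrt\rho)^2},\qquad\rho=\frac3{2\delta}\sum_{k\ge1}\frac{z_k^2}{k^2}\,e^{-\delta(k-1)^3/3}.\tag{14}
$$

Let $\bar\tau\in[0,\pi]$ be the distance from $\tau$ to $2\pi\mathbb Z$. We call the points of $2\pi\mathbb Z$ the principal resonances, counting the antiresonances among them. The identity $\sum_{k\ge1}\sin^2(k\bar\tau/2)/k^2=\bar\tau(2\pi-\bar\tau)/8$ turns (14) into

$$
\frac{s_x(\omega)}\delta\ge\frac{2\kappa^2}{\big(2\sqrt\delta+\kappa\sqrt{3\bar\tau(2\pi-\bar\tau)}\,\big)^2}.\tag{15}
$$

As $\delta\downarrow0$, the right side increases to $2/[3\bar\tau(2\pi-\bar\tau)]$. The kick strength has dropped out.

**Self-consistency.** The covariance $\Phi(c)$ has spectral density $\gamma^2\int s_x\,d\mu$, and it belongs to $\mathcal C_\delta$ if this density is at least $\delta$. By (15) and monotone convergence, that is true for all small $\delta$ if

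$$
\gamma^2\int\frac{d\mu}{\bar\tau(2\pi-\bar\tau)}>\frac32,\tag{A}
$$

where the value $+\infty$ is allowed. By (11), it is also true for all small $\delta$ if

$$
\gamma^2\int\kappa^2\,d\mu>8.\tag{B}
$$

Our bounds are uniform over $c\in\mathcal C_\delta$. Under (A) or (B) we therefore have $c_*\in\mathcal C_\delta$ for some $\delta>0$. From now on we fix such a $\delta$ and take $c=c_*$.

Equations (2), (10) and (11) now give normal diffusion:

$$
\langle n(t)^2\rangle_x=\sum_{|j|<t}(t-|j|)\Gamma_x(j)=D_xt+O(1),\qquad D_x=s_x(0)>0,\tag{16}
$$

with an error bounded uniformly in $x$.

**Loss of phase memory.** Let $O$ be a trigonometric polynomial in $\theta$ with mean zero. After averaging over $w$, the coefficient sequence of $O(t)$ is

$$
\mathsf SM_1G^{1/2}(BM_2)\cdots(BM_t)\,O .
$$

The weights of $B$ are square summable, so $B$ maps $\ell^2$ boundedly into $\ell^1$. The operator $\mathsf SM_1G^{1/2}$ is bounded on $\ell^1$. For $t\ge2$ the sequence thus has $\ell^1$ norm at most $Cq^t\|O\|_{L^2}$. Since the $W^0_{mk}$ are unitary, the field average of $O(t)$ obeys

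$$
\|\mathbb E_\eta O(t)\|_{\rm op}\le Cq^t\|O\|_{L^2}\quad\text{for every }\beta.\tag{17}
$$

**The momentum distribution.** Put $M_r^u=\mathsf K_ue^{ik\eta^\circ_r}$. By (3), the characteristic function $\chi_t(u)=\langle e^{iun(t)}\rangle_x$ is the average over $\eta^\circ$ of

$$
\chi^\circ_t(u)=(e,\,BM_1^u\cdots BM_t^u\,e).
$$

We first treat small $u$. Let $\varepsilon=(1-q)/4$. The operator $\mathsf K_u$ is analytic in $u$, and $\|\mathsf K_u-\mathsf K\|\le\varepsilon$ in some complex disc $|u|\le u_0$. If $y\perp e$ and $\|y\|\le1$, then

$$
BM^u_r(e+y)=\alpha\,(e+y'),\qquad y'\perp e,\qquad|\alpha-1|\le2\varepsilon,\qquad\|y'\|\le\frac{q+2\varepsilon}{1-2\varepsilon}=1 .
$$

Iterating, we see that $\log\chi_t^\circ(u)$ is analytic in the disc and bounded there by $t$. The conditional mean of $n(t)$ is zero, because each $v(r)$ lies in $e^\perp$. Cauchy's estimate gives

$$
\log\chi_t^\circ(u)=-\tfrac12V_tu^2+O(t|u|^3),\qquad|u|\le u_0/2,
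$$

uniformly in $\eta^\circ$, where $V_t$ is the conditional second moment

$$
V_t=t\|v\|^2+2\sum_{1\le r<r'\le t}(v,\,BM_{r+1}\cdots BM_{r'}\,v).
$$

By (10) the covariance of $\eta^\circ$ tends to zero, so this Gaussian sequence is ergodic. At fixed $r'-r$ the summands are stationary and bounded by $\|v\|^2q^{r'-r}$. The ergodic theorem gives $V_t/t\to D_x$ almost surely. Hence $\chi_t(u/\sqrt t)\to e^{-D_xu^2/2}$ for every real $u$.

We also need a bound for all real $|u|\le\pi$. The component of $M^u_re$ orthogonal to $e$ has norm

$$
\vartheta=\big[1-J_0^2(2\kappa\sin(u/2))\big]^{1/2}\ge C_1|u|,\qquad C_1=C_1(\kappa)>0 .
$$

For a unit vector $\psi$, let $\ell$ and $\ell'$ be the norms of the $e^\perp$ components of $\psi$ and $M_r^uB\psi$. Then $\ell'\ge\vartheta(1-\ell)-\ell\ge\vartheta-2\ell$, so $\ell^2+\ell'^2\ge\vartheta^2/5$. Therefore

$$
\|BM^u_rB\psi\|^2\le1-(1-q^2)(\ell^2+\ell'^2)\le1-\tfrac15(1-q^2)\vartheta^2 .
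$$

Grouping the factors in pairs gives $|\chi_t(u)|\le e^{-C_2u^2t}$ for $t\ge2$, with $C_2>0$. Let $\mathsf P_{x,t}(l)$ be the probability that $n(t)=l$. Fourier inversion and dominated convergence yield

$$
\sup_{l\in\mathbb Z}\Big|\mathsf P_{x,t}(l)-\frac{e^{-l^2/(2D_xt)}}{\sqrt{2\pi D_xt}}\Big|=o(t^{-1/2}).\tag{18}
$$

**Sensitivity to initial data.** In the $N$-body system define

$$
\mathcal L_N(t)=\sum_{j=1}^N\mathbb E\Big(\big\|[n_j,n_1(t)]\,|0\rangle\big\|^2+\big\|\partial_{\beta_j}n_1(t)\,|0\rangle\big\|^2\Big),
$$

where $x_1$ is now averaged too. The first term is an out-of-time-order commutator [16]. The whole expression is the mean squared gradient of $n_1(t)|0\rangle$, viewed as a function of the initial angles and velocities $(\theta,\beta)\in\mathbb T^{2N}$.

At finite $N$ it grows at most polynomially. For $s<t$, (2) gives $[n_j(s),n_1(t)]=-\sum_{s<r\le t}[v_j(r),n_1(t)]$. Expanding $n_1(t)$ about time $r$ shows that each term has norm $O(t)$. Since $\partial_{\beta_j}n_1(t)=i\sum_{0\le s<t}[n_j(s),n_1(t)]$, we obtain $\mathcal L_N(t)\le CNt^6$.

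For a lower bound we use the two copies of Section 2. They lead to a ladder equation of the kind known for random neural networks and the Sachdev–Ye–Kitaev model [17]. Copy 1 translates a function on $\mathbb T^{2N}$ by $\sigma(\zeta,\zeta')$, so

$$
\mathbb E\big\|\big(n^1_1(t)-n_1^0(t)\big)|0\rangle\big\|^2\le\sigma^2\mathcal L_N(t).\tag{19}
$$

The averaged translation is self-adjoint, so the matrix $\mathbb E\langle0|v_1^0(r)v_1^1(r')|0\rangle$ is Hermitian. Its limit is real, hence symmetric. Put

$$
\Delta_\sigma(r,r')=\int\big\langle(v^1-v^0)(r)\,(v^1-v^0)(r')\big\rangle_x\,d\mu .
$$

By (6) and this symmetry, $\eta^1-\eta^0$ has covariance $\gamma^2\Delta_\sigma$, and its cross-covariance with $\eta^0$ is $-\gamma^2\Delta_\sigma/2$.

We show by induction on $t$ that $A=\lim_{\sigma\to0}\sigma^{-2}\Delta_\sigma$ exists on $\{1,\dots,t\}^2$. Suppose it exists up to time $t-1$. On that range, $(\eta^0,(\eta^1-\eta^0)/\sigma)$ converges in law to a pair of independent Gaussian vectors, the second with covariance $\gamma^2A$.

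Let $X=\sum_{s\le t}b_sv(s)$ with real $b_s$, and write $\partial_r=\partial/\partial\eta_r$. By the weighted bounds after (3), $X$ has uniformly bounded first and second derivatives with respect to $\eta_1,\dots,\eta_{t-1}$ and the two displacements. Taylor's formula therefore gives the limit up to time $t$:

$$
\sum_{s,s'}b_sb_{s'}A(s,s')=\int\Big[\|mX\|^2+\|kX\|^2+\gamma^2\sum_{r,r'<t}A(r,r')(\partial_rX,\partial_{r'}X)\Big]d\mu .\tag{20}
$$

The cross terms vanish because $\zeta$, $\zeta'$ and the limiting field difference are centred, and independent of one another and of $\eta^0$.

On $e^\perp$ we have $m^2+k^2\ge1$. Since $c_*\in\mathcal C_\delta$, the first two terms of (20) contribute at least $\int\|X\|^2d\mu\ge\delta\gamma^{-2}\sum b_s^2$.

For the last term, put $Y_r=\sum_{s>r}b_sU^{s-r}v$. Equation (3) gives $\partial_rX=iU^rkY_r$. Also $Y_r=UZ_r$, where $Z_r=b_{r+1}v+Y_{r+1}$. The unitary operator $\mathsf S^{-1}U$ commutes with $k$, and $kv=0$. Hence

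$$
\|kY_r\|^2+\|kY_{r+1}\|^2=\|(k+m)\mathsf S^{-1}UZ_r\|^2+\|k\,\mathsf S^{-1}UZ_r\|^2\ge\|Z_r\|^2 .
$$

With $y_r=\gamma^2\int\|\partial_rX\|^2d\mu$, and using $c_*\in\mathcal C_\delta$ again, we obtain

$$
y_r+y_{r+1}\ge\delta\sum_{s>r}b_s^2,\qquad y_t=0 .
$$

Let $a_s=\delta\gamma^{-2}(1+\delta/2)^{s-1}$, and suppose that $A\ge\operatorname{diag}(a_s)$ as matrices up to time $t-1$. The matrix $(\partial_rX,\partial_{r'}X)$ is positive semidefinite and $a_s$ increases. So the last term of (20) is at least $\sum_{r<t}a_ry_r\ge\frac12\sum_{r<t}a_r(y_r+y_{r+1})$. Consequently

$$
\sum_{s,s'}b_sb_{s'}A(s,s')\ge\sum_sb_s^2\Big(\frac\delta{\gamma^2}+\frac\delta2\sum_{r<s}a_r\Big)=\sum_sa_sb_s^2 .
$$

By induction this holds for every $t$. Take all $b_s=1$, and in (19) let first $N\to\infty$ and then $\sigma\to0$. The result is

$$
\liminf_{N\to\infty}\mathcal L_N(t)\ge\frac2{\gamma^2}\Big[\Big(1+\frac\delta2\Big)^t-1\Big].\tag{21}
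$$

We have proved the following.

**Theorem.** *Consider the closed system (1), with the random parameters specified in Section 2, and assume (A) or (B). There is a $\delta>0$ such that the following statements hold when $N\to\infty$ is taken at fixed $t$. Statements i)–iii) hold for a tagged rotator with any $\tau$ and any $0<\kappa\le\kappa_{\max}$.*

- i) *Its torque correlation is bounded by $\frac12\kappa^2e^{-\delta|t|/4}$. For any $\beta$ and any smooth initial wave function of this rotator, its angular distribution approaches the uniform one in $L^2$, with error $O(e^{-\delta t/4})$.*
- ii) *Its mean squared momentum transfer, in units of $\hbar^2$, is $D_xt+O(1)$, where*
$$\tfrac12\kappa^2\tanh(\delta/4)\le D_x\le\tfrac12\kappa^2\coth(\delta/4).$$
- iii) *Its momentum transfer obeys the Gaussian local limit law (18).*
- iv) *The single-sample quantity $N^{-1}\sum_i\langle0|n_i(t)^2|0\rangle$ converges in mean square to a deterministic limit equal to $t\int D_x\,d\mu+O(1)$.*
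- v) *The sensitivity to initial data grows exponentially, as in (21), although it is at most $CNt^6$ for every finite $N$.*

## 4 Spontaneous decoherence without a threshold: a conclusion

Condition (A) contains no kick strength. Since $\bar\tau(2\pi-\bar\tau)\le\pi^2$, it holds for every $\mu$ once $\gamma^2>3\pi^2/2$. For identical rotators it reads $\gamma^2>\frac32\bar\tau(2\pi-\bar\tau)$. In these cases arbitrarily weak kicks produce diffusion and chaos, and the critical kick strength suggested in ref. [8] is absent.

Suppose next that $\tau$ has a density bounded below on an interval, however short, that touches a point of $2\pi\mathbb Z$. Then the integral in (A) diverges, and the theorem holds for every $\gamma>0$ and all kick strengths. No rotator needs to be exactly resonant. The nearly resonant ones sustain a noise that makes all the others diffuse.

The rates can be made explicit. Let $\kappa$ be common to all rotators, and let $\tau$ be uniform on an interval of length $2\pi$. For $\delta\le1$ we have $\sum_{j\ge0}e^{-\delta j^3/3}\le1+1.3\,\delta^{-1/3}$. Together with $|z_k|\le\kappa\bar\tau k$, this gives $\rho\le4\kappa^2\bar\tau^2\delta^{-4/3}$ in (14). Thus $s_x\ge\kappa^2/8$ for a fraction at least $\min\{1,\delta^{2/3}/(2\pi\kappa)\}$ of the rotators. The inequality $\gamma^2\int s_x\,d\mu\ge\delta$ is then satisfied by

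$$
\delta=\min\Big\{1,\ \frac{\gamma^2\kappa^2}8,\ \Big(\frac{\gamma^2\kappa}{16\pi}\Big)^3\Big\}.
$$

At weak coupling the mean diffusion constant is therefore at least $\delta/\gamma^2=\gamma^4(\kappa/16\pi)^3$.

The exact limit also corrects the diffusion constant of ref. [8]. That paper treats the values of the mean field at different times as independent, which leads to $D_x=\kappa^2/2$. The true field is a sum of stationary increments and retains its past values. Put $c_0=c_*(0)=\frac12\gamma^2\int\kappa^2d\mu$. Two steps of (3) give

$$
\Gamma_x(2)=-\tfrac12\kappa^2J_2(z_1)\,e^{-c_0/2}.
$$

For $c_0>4$, (11) allows us to take $\delta$ as the positive root of $\delta=c_0\tanh(\delta/4)$, and then $c_0-\delta\to0$ as $c_0\to\infty$. Bounding the later correlations by (10), we find

$$
D_x=\frac{\kappa^2}2\Big[1-2J_2\Big(2\kappa\sin\frac\tau2\Big)e^{-c_0/2}+O\big(e^{-3c_0/4}\big)\Big].
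$$

The value $\kappa^2/2$ is thus the strong-coupling limit. The correction has the form known from the standard map and its quantum version [14], but here the damping is generated by the system itself and the remainder is controlled.

The theorem has three limitations. It takes $N\to\infty$ before $t\to\infty$, so it does not decide the ultimate fate of a finite system. It uses centred random couplings and uniformly distributed initial velocities in the environment. Finally, (A) and (B) are only sufficient conditions. Both fail for identical nonresonant rotators at very weak coupling, and whether such a system diffuses remains open.
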